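\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Z}{{\mathbb Z}}
\nc{\C}{{\mathbb C}}
\nc{\al}{\alpha}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\ep}{\epsilon}
\nc{\pa}{\partial}
\nc{\ot}{\otimes}
\nc{\g}{{\mathfrak g}}
\nc{\G}{\widehat{\g}}
\nc{\su}{\widehat{{\mathfrak{sl}}}_2}
\nc{\n}{{\mathfrak n}}
\nc{\ft}{{\mathfrak t}}
\nc{\fu}{{\mathfrak u}}
\nc{\fa}{{\mathfrak a}}
\nc{\Uf}{U^{\on{fin}}}
\nc{\bU}{\overline{U}}
\nc{\Fr}{\on{Fr}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\Ext}{\on{Ext}}
\nc{\Ind}{\on{Ind}}
\nc{\Rep}{\on{Rep}}
\nc{\tr}{\on{tr}}
\nc{\PP}{{\mathcal P}}
\nc{\OO}{{\mathcal O}}
\nc{\bO}{\overline{\OO}}
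\nc{\BB}{{\mathcal B}}
\nc{\MM}{{\mathcal M}}
\nc{\NN}{{\mathcal N}}
\nc{\II}{{\mathcal I}}
\nc{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Categorical decomposition at roots of unity]{A categorical
decomposition theorem for quantum affine algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Frobenius tensor product decomposition for quantum affine
algebras at roots of unity to all irreducible modules with
finite-dimensional weight spaces. We also lift it to an equivalence of
categories, which answers a question of Frenkel and Mukhin.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be an affine Lie algebra, $\ep$ a root of unity, and $l$ the
order of $\ep^2$. The restricted quantum affine algebra
$U=U^{\on{res}}_\ep\G$ of level zero contains the small affine quantum
group $\Uf$. Lusztig's Frobenius homomorphism \cite{L} relates $U$ to
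an algebra $\bU$ of the same kind whose parameters are $\pm1$.

For untwisted $\G$ and $\ep$ of odd order prime to the lacing number
$r^\vee$, Chari and Pressley \cite{CP} proved that an irreducible
finite-dimensional $U$--module has the form
\begin{equation}\label{intro}
L\ot\Fr^*N,
\end{equation}
where $L$ stays irreducible over $\Uf$ and $N$ is an irreducible
$\bU$--module. Frenkel and Mukhin (\cite{FM}, Theorem 5.4) removed the
parity restriction, keeping the condition $(l,r^\vee)=1$. They deduced
a linear isomorphism $\Rep U\simeq\Rep\Uf\ot\Rep\bU$ of Grothendieck
groups, used it to define a ``factorized tensor product'' on
$\Rep\Uf$, and asked for a categorical version of this product
(\cite{FM}, \S5.2). Blocks and tensor products of $U$--modules were
later studied in \cite{JM}, and the degeneration of $\Uf$ at small
orders in \cite{Le}. To our knowledge the question has remained open.

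For quantum groups of finite type the categorical statement is due to
Arkhipov and Gaitsgory \cite{AG}; see \cite{N} for arbitrary orders.
There the small quantum group is finite-dimensional, there are enough
finite-dimensional projective modules, and the finite-dimensional
$\bU$--modules are semisimple. All three properties fail in the affine
case.

In this paper $\G$ is of any affine type, twisted or not. We impose
only Lusztig's condition \eqref{cond}, which holds for all $l\geq5$ and
allows $l$ to be divisible by $r^\vee$.

First, we show that the decomposition \eqref{intro} holds for every
irreducible module with finite-dimensional weight spaces, and that the
factor $L$ is still finite-dimensional. A module with
finite-dimensional weight spaces which is not irreducible has a
canonical filtration by direct sums of such products, with $N$ no
longer irreducible (Theorem \ref{decomp}).

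Second, we prove that every finite-dimensional $\Uf$--module is a
quotient of a finite-dimensional $U$--module, and that the category of
these $\Uf$--modules is equivalent to the category of finitely
generated $U$--equivariant modules over an algebra $\BB$ of matrix
coefficients of Frobenius pull-backs (Theorem \ref{cat}). The
factorized tensor product becomes the tensor product over $\BB$. When
$\ep$ has odd order, the equivalence can be written as
$$
\Uf\text{--mod}\;\simeq\;
U\text{--mod}\underset{\bU\text{--mod}}{\ot}\on{Vect}.
$$
For even orders the same formula holds with a subalgebra $\fu$ of
finite index in place of $\Uf$. We also obtain the corresponding
statements for $\Ext$ groups and injective hulls (Theorem \ref{ext}).

The proofs use neither the Drinfeld realization nor the decomposition
theorems of \cite{CP,FM}. They rest on two facts. A certain
infinite-dimensional projective $\Uf$--module extends to $U$
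(Proposition \ref{proj}), and $\Uf$ acts locally finitely on any module
with finite-dimensional weight spaces (Proposition \ref{bounded}). The
limits of our results, and a question that we leave open, are described
in Section \ref{limits}.

\section{Definitions}

\subsection{Root data}\label{roots}

Let $(C_{ij})_{i,j\in\hat I}$ be the Cartan matrix of $\G$. Choose
coprime positive integers $r_i$ for which $(\al_i,\al_j)=r_iC_{ij}$ is
a symmetric form on $Q=\bigoplus_i\Z\al_i$, and put
$Q_+=\sum_i\Z_{\geq0}\al_i$. Let $a_i$ and $a_i^\vee$ be the labels and
the dual labels of the Dynkin diagram, and $\delta=\sum_ia_i\al_i$. The
lattice of level zero weights is
$$
\La=\Big\{\la=(\la_i)\in\Z^{\hat I}\;:\;\sum_ia_i^\vee\la_i=0\Big\}.
$$
For untwisted $\G$ this is the weight lattice of $\g$.

Define $Q\to\La$, $\nu\mapsto\bar\nu$, by $\bar\al_j=(C_{ij})_i$. Our
form descends to a positive definite form on $\La\ot\mathbb Q$, and the
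real roots have only finitely many images in $\La$. The Weyl group
contains the translations
$$
t_\xi(\nu)=\nu-(\bar\nu,\xi)\delta,
$$
where $\xi$ runs over a lattice of full rank in $\La\ot\mathbb Q$. For
$n\geq0$ the length of $t_\xi^n$ is $n$ times the length of $t_\xi$
(see \cite{Kas}, \S4.1).

Put $\ep_i=\ep^{r_i}$ and let $l_i$ be the order of $\ep_i^2$.
Throughout the paper we assume that
\begin{equation}\label{cond}
l_i>-C_{ij}\qquad\text{for all } i\neq j.
\end{equation}
In particular, $l_i\geq2$. For $l>1$ this is condition 35.1.2(a) of
\cite{L}. For untwisted $\G$ it says that $l>r^\vee$, and that $l>2$ if
$\G=\su$. Let $\La_l$ consist of those $\la\in\La$ for which $l_i$
divides $\la_i$ for all $i$. It contains the elements $l_i\bar\al_i$.

\subsection{Restricted integral form}

Let $U_q\G$ be the $\C(q)$--algebra with generators $x_i^\pm$,
$k_i^{\pm1}$ ($i\in\hat I$), subject to the Drinfeld--Jimbo relations
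with $q_i=q^{r_i}$ and to the relation $\prod_ik_i^{a_i}=1$. As in
\cite{L,FM}, the $k_i$ are group-like and
$$
\Delta(x_i^+)=x_i^+\ot1+k_i\ot x_i^+,\qquad
\Delta(x_i^-)=x_i^-\ot k_i^{-1}+1\ot x_i^-.
$$
We write $\Delta(x)=x_{(1)}\ot x_{(2)}$ and denote the antipode by $S$.
The $k_i^{\pm1}$ and the divided powers $(x_i^\pm)^{(n)}$ generate a
$\C[q,q^{-1}]$--form, whose specialization at $q=\ep$ is
$U^{\on{res}}_\ep\G$.

A module over this algebra is of {\em type 1} if
$M=\bigoplus_{\la\in\La}M_\la$, where $k_i$ and $\qb{k_i}{n}$ act on
$M_\la$ by $\ep_i^{\la_i}$ and $\qb{\la_i}{n}_{\ep_i}$. These are the
unital modules over Lusztig's modified algebra $\dot U$ (\cite{L},
\S31.1). We consider no others, so we let $U$ be the quotient Hopf
algebra of $U^{\on{res}}_\ep\G$ which acts faithfully on $\dot U$. {\em
A $U$--module always means a module of type 1}, possibly of infinite
dimension.

The algebra $U$ is $Q$--graded, with $\deg x_i^\pm=\pm\al_i$. An
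element of {\em degree} $\nu$ is said to have {\em weight} $\bar\nu$,
and a subscript $\mu\in\La$ denotes the component of weight $\mu$. Set
$$
e_i=x_i^+,\quad f_i=k_ix_i^-,\quad K_i=k_i^{l_i},\quad
E_i=(x_i^+)^{(l_i)},\quad F_i=K_i(x_i^-)^{(l_i)}.
$$
Then $e_i^{l_i}=f_i^{l_i}=0$ and $K_i^2=1$, and $K_i$ commutes with
$E_i$ and $F_i$. Up to a scalar and a power of $k_i$, each divided
power is a monomial in $e_i,E_i$ or in $f_i,F_i$ (\cite{L}, 34.1.2).
Hence a graded subspace of a $U$--module is a submodule as soon as all
these elements preserve it.

Let $\II$ be the ideal of $U$ generated by all $e_j,f_j$. It is
preserved by $S$. By \cite{L}, 3.1.5, for $z\in\{e_i,f_i\}$ and
$Z\in\{E_i,F_i\}$ we have
\begin{equation}\label{cop}
\Delta(z)=z\ot1+k_i\ot z,\qquad
\Delta(Z)\equiv Z\ot1+K_i\ot Z \pmod{U\ot\II}.
\end{equation}
In particular, $S(Z)\equiv-K_i^{-1}Z \pmod\II$. There is an
anti-involution $\rho$ of $U$ such that $\rho(k_i)=k_i$,
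$\rho(e_i)=\ep_if_i$ and $\rho(E_i)=\pm F_i$ (\cite{L}, 19.1.1).

Let $T_i$ be the automorphism $T''_{i,1}$ of \cite{L}, 37.1.3. For
$j\neq i$ set
$$
y_{ij,m}=\sum_{r=0}^m(-1)^r\ep_i^{r(m-1+C_{ij})}
(x_i^+)^{(m-r)}x_j^+(x_i^+)^{(r)}.
$$
According to \cite{L}, \S\S7.1 and 37.2,
\begin{equation}\label{y}
y_{ij,m}=0\quad(m>-C_{ij}),\qquad
e_iy_{ij,m}-\ep_i^{C_{ij}+2m}y_{ij,m}e_i=[m+1]_{\ep_i}y_{ij,m+1}.
\end{equation}
Moreover, for $0\leq m\leq-C_{ij}$ the element $T_i^{-1}(y_{ij,m})$ is
obtained from $y_{ij,-C_{ij}-m}$ by reversing each monomial.

\subsection{Small affine quantum group}

Let $\Uf\subset U$ be generated by all $x_i^\pm$ and $k_i$. Let
$\n^\pm$ be generated by the $x_i^\pm$, and let $\ft$ be the span of
the finite group $\Gamma$ generated by the $k_i$. We regard $\Gamma$ as
a group of characters of $\La$, so that $\ft=\C[\Gamma]$.

Let $U^\pm$ be generated by the $(x_i^\pm)^{(n)}$. The triangular
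decomposition of $\dot U$ (\cite{L}, \S\S23.2 and 31.1) shows that the
multiplication maps $U^\mp\ot\ft\ot U^\pm\to U$ are injective. Since
$[x_i^+,x_i^-]\in\ft$, we obtain
\begin{equation}\label{tri}
\Uf\simeq\n^-\ot\ft\ot\n^+\simeq\n^+\ot\ft\ot\n^-.
\end{equation}
Thus the $\Uf$--modules are exactly the type 1 modules over the small
affine quantum group in the sense of \cite{FM}. They are not assumed to
be graded by $\La$.

When $\ep$ has even order, the $k_i$ may act on Frobenius pull-backs by
non-trivial signs. Following an idea of \cite{AG}, we therefore also
use the subalgebra
$$
\fu=\langle e_i,f_i,k_i^2\;:\;i\in\hat I\rangle\subset\Uf .
$$
Since $e_if_j-\ep^{-(\al_i,\al_j)}f_je_i\in\C(k_i^2-1)$, the algebra
$\fu$ is spanned by products of a monomial in the $f_i$, an element of
$\Gamma^2$, and a monomial in the $e_i$. So \eqref{tri} gives
\begin{equation}\label{index}
\Uf=\bigoplus_{g\in\Gamma/\Gamma^2}g\,\fu .
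\end{equation}
If $\ep$ has odd order, then $\fu=\Uf$.

From now on {\em $\fa$ denotes either $\fu$ or $\Uf$}. By \eqref{cop},
$\Delta(\fa)\subset U\ot\fa$. Hence $M\ot X$ is an $\fa$--module for
any $U$--module $M$ and any $\fa$--module $X$. Let $\pi^\fa_\la$ be the
primitive idempotent of $\fa\cap\ft$ which acts as $1$ in weight $\la$.
The element $\pi=\pi_0^\fu$ projects a $U$--module onto the sum of its
weight spaces with weights in $\La_l$.

\section{The Frobenius homomorphism}

\subsection{Pull-back and contraction}

The algebra $\bU$ is defined in the same way as $U$, starting from
Lusztig's dual datum (\cite{L}, 2.2.4, 2.2.5). Its Cartan matrix is
$\bar C_{ij}=C_{ij}l_j/l_i$, its weight lattice is $\La_l$, and its
parameters are $\ep_i^*=\ep_i^{l_i^2}=\pm1$. For untwisted $\G$, the
matrix $\bar C$ equals $C$ if $(l,r^\vee)=1$, and the transpose of $C$
otherwise.

We denote the elements $\bar x_i^+$, $\bar k_i\bar x_i^-$, $\bar k_i$
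of $\bU$ again by $E_i,F_i,K_i$. Put
$\eta_{ij}=\ep^{l_il_j(\al_i,\al_j)}=\pm1$, and let $h_i$ be the
operator which acts in weight $\la$ by $\la_i/l_i$.

\begin{lem}\label{pres}
A $\bU$--module is the same as a $\La_l$--graded space with operators
$E_i,F_i$ of weights $l_i\bar\al_i$, $-l_i\bar\al_i$, such that
\begin{gather}
E_iF_j-\eta_{ij}F_jE_i=\delta_{ij}\ep_i^*h_i,\label{r1}\\
\sum_{r=0}^n(-\eta_{ij})^r\binom nr Z_i^{n-r}Z_jZ_i^r=0
\qquad(i\neq j,\;\;n=1-\bar C_{ij},\;\;Z=E,F).\label{r2}
\end{gather}
\end{lem}

\begin{proof}
These are the Drinfeld--Jimbo relations at the parameters $\ep_i^*$. We
only need to know that \eqref{r2} are defining relations of $\bU^+$.
Order $\hat I$, and twist the product of the algebra defined by
\eqref{r2} by the bicharacter equal to $\eta_{ij}$ on pairs $i<j$ and
to $1$ on the other pairs. Then \eqref{r2} turns into the classical
Serre relations. By the Gabber--Kac theorem and \cite{L}, 33.1.3, this
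algebra has the same graded dimension as its quotient $\bU^+$.
\end{proof}

\begin{thm}[\cite{L,FM,Mc}]\label{frob}
{\em(a)} Any $\bU$--module $N$ becomes a $U$--module $\Fr^*N$ with the
same grading and the same operators $E_i,F_i$, and with $e_i=f_i=0$.
The functor $\Fr^*$ commutes with tensor products.

{\em(b)} For any $U$--module $M$, the operators $E_i,F_i$ make $\pi M$
into a $\bU$--module.
\end{thm}

\begin{proof}
Part (a) is \cite{L}, 35.1.9 and 35.1.10. The type $A_{2n}^{(1)}$,
which is excluded there, is treated in \cite{FM}, \S4.4.

Part (b) is the contraction of \cite{Mc}, \S3. We check it so as to
include all types. Relation \eqref{r2} follows from \cite{L}, Theorem
35.1.8, applied to the subdiagram $\{i,j\}$. Relation \eqref{r1} is
clear for $i\neq j$. On $M_\la$ we have
$$
[E_i,F_i]=K_i\sum_{t=1}^{l_i}\qb{\la_i}{t}_{\ep_i}
(x_i^-)^{(l_i-t)}(x_i^+)^{(l_i-t)}.
$$
If $\la\in\La_l$, then by \cite{L}, 34.1.2, only the term $t=l_i$
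survives, and it equals $\ep_i^*h_i$.
\end{proof}

It follows that a $U$--module is a Frobenius pull-back if and only if
$\fu$ acts on it trivially, that is, through the counit. By
\eqref{cop}, $\fu$ acts on $M\ot\Fr^*N$ through the first factor.

\subsection{Stable ideals}

For $Z\in\{E_i,F_i\}$ and $x\in\fu$ put
$$
\pa_Z(x)=Zx-K_ixK_i^{-1}Z.
$$

\begin{lem}\label{normal}
We have $\pa_Z(\fu)\subset\fu$.
\end{lem}

\begin{proof}
Since $\pa_Z(xy)=\pa_Z(x)y+K_ixK_i^{-1}\pa_Z(y)$, it suffices to look
at generators. Let $Z=E_i$. Then $\pa_Z$ vanishes on all $k_j^2$, on
$e_i$, and on $f_j$ for $j\neq i$. Next,
$$
\pa_Z(f_i)=k_i[E_i,x_i^-]\in e_i^{l_i-1}(\C k_i^2+\C).
$$
Finally, for $j\neq i$ we have $y_{ij,l_i}=0$ by \eqref{cond} and
\eqref{y}. Because $\ep_i^{l_i(l_i-1)}=(-1)^{l_i-1}$, the two extreme
terms of this sum add up to $\pa_Z(e_j)$. The other terms lie in
$\n^+$. The case $Z=F_i$ follows by applying $\rho$, which preserves
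$\fu$.
\end{proof}

Call a two-sided ideal $J\subset\fu$ {\em stable} if it is graded by
weight and preserved by all $\pa_Z$. A product of stable ideals is
stable. If $J$ is stable and $M$ is a $U$--module, then the definition
of $\pa_Z$ shows that $JM$ and $\{m\in M:Jm=0\}$ are $U$--submodules.
The augmentation ideal $J_0$ of $\fu$ is stable, because the counit
kills $Z$. Therefore the invariants $M^\fu$ and the coinvariants
$M/J_0M$ are Frobenius pull-backs.

\begin{lem}\label{hom}
Let $M,M'$ be $U$--modules, with $M$ finitely generated over $\fu$.
Then $\Hom_\fu(M,M')$ is naturally a $\bU$--module. The evaluation map
$M\ot\Fr^*\Hom_\fu(M,M')\to M'$ and the composition maps
$\phi\ot\psi\mapsto\psi\circ\phi$ are module homomorphisms. For any
$\bU$--module $N$,
\begin{align}
\Hom_U(M\ot\Fr^*N,M')&=\Hom_{\bU}(N,\Hom_\fu(M,M')),\label{adj}\\
\Hom_\fu(M,M'\ot\Fr^*N)&=\Hom_\fu(M,M')\ot N.\label{lin}
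\end{align}
\end{lem}

\begin{proof}
Let $H(M,M')$ be the span of the homogeneous linear maps $M\to M'$. It
is a $U$--module under $x\cdot\phi=x_{(2)}\phi\,S^{-1}(x_{(1)})$. As
for any Hopf algebra, $H(M,-)$ is right adjoint to $M\ot-$, and
evaluation, composition, and the map $H(M,M')\ot M''\to H(M,M'\ot M'')$
are $U$--linear. For $z\in\{e_i,f_i\}$ we have
$z\cdot\phi=(z\phi-\phi z)k_i^{-1}$, and $k_i^2$ acts by conjugation.
So $H(M,M')^\fu$ consists of the $\fu$--linear maps in $H(M,M')$. Since
$M$ is finitely generated, every $\fu$--linear map is a finite sum of
homogeneous ones. Thus $H(M,M')^\fu=\Hom_\fu(M,M')$, and the lemma
follows.
\end{proof}

\subsection{A projective generator}

For a reductive group in positive characteristic, Gros and Kaneda
\cite{GK} expressed the contraction through the tensor square of the
Steinberg module. At level zero we have no Steinberg module, but its
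tensor square has the following substitute.

\begin{prop}\label{proj}
The left $\fu$--module $\PP_0=\fu\pi$, graded by weight, extends to a
$U$--module in which $Z\in\{E_i,F_i\}$ acts by
$x\pi\mapsto\pa_Z(x)\pi$.
\end{prop}

\begin{proof}
Let $R=\dot U$ be the regular module, and let $R'=\Fr^*(\pi R)$ be
given by Theorem \ref{frob}. We let $U$ act on $H(R',R)$ in the other
standard way, $x*\phi=x_{(1)}\phi\,S(x_{(2)})$. Since $\II$ kills $R'$
and the $k_i^2$ act on $R'$ as $1$, formula \eqref{cop} gives
$$
x*\phi=x\phi\quad(x\in\fu),\qquad Z*\phi=Z\phi-K_i\phi K_i^{-1}Z.
$$
The inclusion $\iota:R'\to R$ has weight zero and commutes with $Z$ and
$K_i$. Hence $Z*(x\iota)=\pa_Z(x)\iota$ for $x\in\fu$. By Lemma
\ref{normal}, $\fu\iota$ is a $U$--submodule. As $R$ is faithful,
$x\iota=0$ if and only if $x\pi=0$. So $\fu\iota\simeq\fu\pi$.
\end{proof}

Note that $\PP_0/J_0\PP_0$ is the trivial $U$--module $\C$.

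\begin{lem}\label{gen}
For any finite-dimensional $U$--module $M$, the $\fa$--module
$M\ot\PP_0$ is finitely generated and projective. There is a
finite-dimensional $U$--module $V$ such that $\PP=V\ot\PP_0$ is a
projective generator over both $\fu$ and $\Uf$.
\end{lem}

\begin{proof}
We have $\PP_0\simeq\fa\pi_0^\fa$ over $\fa$. Indeed, the vector $\pi$
has weight zero, so there is a surjection from
$\fa\pi_0^\fa=\fu\pi_0^\fa$ onto $\PP_0$. It is injective because
$\pi_0^\fa=\pi\pi_0^\fa$.

For an $\fa$--module $X$, the formula for $x\cdot\phi$ in the proof of
Lemma \ref{hom} makes $\Hom_\C(M,X)$ an $\fa$--module, and
$$
\Hom_\fa(M\ot\PP_0,X)=\pi_0^\fa\cdot\Hom_\C(M,X)
=\bigoplus_\la\Hom_\C(M_\la,\pi_\la^\fa X).
$$
Therefore $M\ot\PP_0\simeq\bigoplus_\la(\fa\pi^\fa_\la)^{\oplus\dim
M_\la}$.

It remains to find $V$ in which all characters of $\Gamma$ occur. The
level zero fundamental representations of $U_q\G$ are
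finite-dimensional and have global bases, and their extremal weights
generate $\La$ (\cite{Kas}, \S5). So they specialize to $U$--modules
whose weights generate the finite character group of $\Gamma$. A
suitable direct sum of their tensor products can be taken as $V$.
\end{proof}

\section{Finite-dimensional representations of $\Uf$}

\subsection{Root vectors}

The formulas for $T_i^{\pm1}(x_j^\pm)$, $j\neq i$, involve divided
powers of order at most $-C_{ij}<l_i$. So each $T_i$ restricts to an
automorphism of $\Uf$. For a reduced word $(i_1,\dots,i_k)$ put
$$
\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\al_{i_j}),\qquad
X_j=T_{i_1}\cdots T_{i_{j-1}}(e_{i_j}),\qquad
T=T_{i_1}\cdots T_{i_k}.
$$
The $\beta_j$ are distinct positive real roots, and $\deg X_j=\beta_j$.
By \cite{L}, 40.1.2 and 41.1.3, we have $X_j\in U^+$ and
$T^{-1}(X_j)\in U^-\ft$. These elements also lie in $\Uf$, so
$X_j\in\n^+$ and $T^{-1}(X_j)\in\n^-\ft$.

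Let $\NN_k$ be the unital algebra generated by $X_1,\dots,X_k$. Below,
$\mathbf n=(n_1,\dots,n_k)$ runs over the sequences with
$0\leq n_j<l_{i_j}$. Part (c) of the next lemma is a weak form of the
Levendorskii--Soibelman relations \cite{LS}.

\begin{lem}\label{pbw}
{\em(a)} $\n^+$ is contained in
$\sum_{\mathbf n}X_1^{n_1}\cdots X_k^{n_k}\,T(\n^+)$, and also in
$\sum_{\mathbf n}T(\n^+)\,X_k^{n_k}\cdots X_1^{n_1}$.

{\em(b)} $\NN_k$ is spanned by the monomials
$X_1^{n_1}\cdots X_k^{n_k}$. In particular, it is finite-dimensional.

{\em(c)} $X_k\NN_{k-1}\subset\NN_{k-1}X_k+\NN_{k-1}$.
\end{lem}

\begin{proof}
(a) Fix $i$, and let $\n[i]\subset\n^+$ be generated by the $y_{ij,m}$
with $j\neq i$ and $0\leq m\leq-C_{ij}$. It contains $e_j$ for
$j\neq i$. By \eqref{y},
$$
\n^+=\sum_{n<l_i}e_i^n\,\n[i]=\sum_{n<l_i}\n[i]\,e_i^n.
$$
The description of $T_i^{-1}(y_{ij,m})$ gives $\n[i]\subset
T_i(\n^+)$. Now apply this for $i=i_1,\dots,i_k$ in turn.

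(b) Write $x\in\NN_k$ as
$\sum X_1^{n_1}\cdots X_k^{n_k}T(y_{\mathbf n})$ with
$y_{\mathbf n}\in\n^+$. Then
$$
T^{-1}(x)=\sum T^{-1}(X_1^{n_1}\cdots X_k^{n_k})\,y_{\mathbf n}.
$$
The left hand side and the first factors on the right lie in
$\n^-\ft$. By \eqref{tri}, the equality persists if each
$y_{\mathbf n}$ is replaced by its constant term.

(c) Let $m<k$. Apply (b) to the word $(i_m,\dots,i_k)$, and then apply
$T_{i_1}\cdots T_{i_{m-1}}$. We find that $X_kX_m$ is a combination of
monomials $X_m^{n_m}\cdots X_k^{n_k}$ of degree $\beta_m+\beta_k$. If
$n_k\geq1$, then such a monomial expresses $\beta_m$ as a non-negative
integral combination of $\beta_m,\dots,\beta_k$. The element
$s_{i_{m-1}}\cdots s_{i_1}$ takes these roots to distinct positive
roots, and takes $\beta_m$ to a simple root. So the combination is
$\beta_m$ itself. Hence $X_kX_m\in\C X_mX_k+\NN_{k-1}$, which implies
(c).
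\end{proof}

\subsection{Local finiteness}

Beck and Kac \cite{BK} used nilpotent root vectors to show that certain
irreducible finite-dimensional modules have highest weights. We need a
statement which assumes neither irreducibility nor finite dimension.

\begin{prop}\label{bounded}
Let $\Bbbk\supset\C$ be a field, and let $M$ be a
$\Bbbk\ot\Uf$--module in which $\Uf_\mu v$ spans a finite-dimensional
$\Bbbk$--space for all $v\in M$ and $\mu\in\La$. Then for each $v$ we
have $\Uf_\mu v=0$ for all but finitely many $\mu$. In particular, $v$
generates a finite-dimensional submodule.
\end{prop}

\begin{proof}
Fix $v$ and a translation $t_\xi\neq1$. Repeating a reduced word for
$t_\xi$ gives an infinite reduced word, and hence elements $X_k$ and
algebras $\NN_k$ for all $k\geq1$. We extend scalars to $\Bbbk$.

The $X_k$ have finitely many weights, so the vectors $X_kv$ span a
finite-dimensional space. Thus $X_kv\in\NN_{k-1}v$ for all large $k$.
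For these $k$, Lemma \ref{pbw}(c) gives $\NN_kv=\NN_{k-1}v$. By Lemma
\ref{pbw}(b), the space $\bigcup_k\NN_kv$ has finite dimension $d$.
Each $\NN_k$ is finite-dimensional and positively graded, so its
augmentation ideal is nilpotent. Therefore every product of at least
$d$ elements $X_j$ kills $v$.

Let $x\in\n^+$ have degree $\nu$, and suppose that $xv\neq0$. Apply the
second inclusion of Lemma \ref{pbw}(a) to our word for $t_\xi^n$. Among
the terms $T(y)X_k^{n_k}\cdots X_1^{n_1}$ of degree $\nu$ in the
expansion of $x$ there must be a non-zero one with $\sum n_j<d$. Put
$\gamma=\sum n_j\beta_j$. Then
$$
\deg y=t_\xi^{-n}(\nu-\gamma)
=\nu-\gamma+n(\bar\nu-\bar\gamma,\xi)\delta\in Q_+ .
$$
Since $\gamma\in Q_+$, also
$\nu+n(\bar\nu-\bar\gamma,\xi)\delta\in Q_+$. Although $\gamma$ depends
on $n$, we always have $|(\bar\gamma,\xi)|\leq cd$, where
$c=\max_j|(\bar\beta_j,\xi)|$. Letting $n\to\infty$, we obtain
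$$
(\bar\nu,\xi)\geq-cd .
$$
This bound does not depend on $x$.

Let $\xi$ run over a basis of the translation lattice and over its
negative. The resulting bounds leave finitely many possibilities for
$\bar\nu$. So $\n^+_\mu v=0$ for almost all $\mu$, and $\n^+v$ is
finite-dimensional. The automorphism $x_i^\pm\mapsto x_i^\mp$,
$k_i\mapsto k_i^{-1}$ gives the same statement for $\n^-$. Apply it to
a basis of $\ft\n^+v$ and use \eqref{tri}.
\end{proof}

By \eqref{index}, a finite-dimensional $\fu$--module $X$ embeds into
the finite-dimensional module $\Uf\ot_\fu X$. This gives:

\begin{cor}\label{bounded u}
If $X$ is a $\Bbbk\ot\fu$--module of finite dimension over $\Bbbk$,
then $\fu_\mu X=0$ for all but finitely many $\mu$.
\end{cor}

\begin{prop}\label{stable}
The annihilator of an irreducible finite-dimensional $\fu$--module is
stable. Every finite-dimensional $\fu$--module is killed by a stable
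ideal of finite codimension.
\end{prop}

\begin{proof}
Let $L$ be irreducible and finite-dimensional, with annihilator $J$. By
Corollary \ref{bounded u}, the ideal $J'=\bigoplus_\mu(J\cap\fu_\mu)$
has finite codimension. The connected torus $\Hom(\La,\C^\times)$ acts
algebraically on $\fu/J'$, so it fixes each of the finitely many
maximal ideals. Thus $J$ is graded. By \eqref{index}, $J$ then kills
$X=\Uf\ot_\fu L$, so over $\fu$ the module $X$ is a sum of copies of
$L$.

Let $Z\in\{E_i,F_i\}$ and $\fu'=\fu+K_i\fu$. The commutator
$D=[K_iZ,\,\cdot\,]$ kills $K_i$ and equals $K_i\pa_Z$ on $\fu$. So it
is a derivation of $\fu'$. Letting $x\in\fu'$ act as
$\sum_{n\geq0}t^nD^n(x)/n!$, we obtain a representation of $\fu'$ on
$X\ot\C((t))$. By Corollary \ref{bounded u} with $\Bbbk=\C((t))$, it
kills $\fu'_\mu=\fu_\mu+K_i\fu_\mu$ for almost all $\mu$. Hence an
element $x$ of non-zero weight acts nilpotently and has trace zero.
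The coefficient of $t$ gives $\tr_XD(x)=0$, and the constant term gives
$\tr_Xx=0$. If $x$ has weight zero, then $D(x)$ has non-zero weight,
so again $\tr_XD(x)=0$. Thus $\tr_X\circ D=0$ on $\fu'$.

Now let $x\in J$ and $y\in\fu$. As $x$ kills $X$,
$$
0=\tr_XD(xyK_i)=\tr_X(D(x)yK_i)=\tr_X(\pa_Z(x)y).
$$
Since $\fu/J=\End L$, it follows that $\pa_Z(x)\in J$.

An arbitrary finite-dimensional module is killed by a product of the
annihilators of its composition factors. This product is stable. It has
finite codimension, because in a finitely generated algebra an ideal of
finite codimension is finitely generated as a left ideal.
\end{proof}

\subsection{Lifting to $U$}

\begin{thm}\label{lift}
{\em(a)} Every finite-dimensional $\fa$--module is a quotient, and also
a submodule, of the restriction of a finite-dimensional $U$--module.

{\em(b)} Let $p:X\to Y$ be a surjection of finite-dimensional
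$\fa$--modules, $M$ a finite-dimensional $U$--module, and $g:M\to Y$ an
$\fa$--linear map. Then there are a surjection $s:M'\to M$ of
finite-dimensional $U$--modules and an $\fa$--linear map $g':M'\to X$
such that $pg'=gs$.
\end{thm}

\begin{proof}
(a) Given $X$, choose a stable ideal $J$ of finite codimension with
$JX=0$. By Lemma \ref{gen}, $X$ is a quotient of a finite sum of copies
of $\PP/J\PP$, which is a finite-dimensional $U$--module. The
anti-involution $\rho$ preserves $\fa$ and defines dualities on
finite-dimensional $U$--modules and $\fa$--modules which commute with
restriction. This gives the statement about submodules.

(b) The map $\PP_0\to\C$ gives a $U$--linear surjection
$M\ot\PP_0\to M$. By Lemma \ref{gen}, its composition with $g$ lifts to
$X$. Choose a stable ideal $J$ of finite codimension which kills $X$
and $M$, and take $M'=(M\ot\PP_0)/J(M\ot\PP_0)$.
\end{proof}

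\begin{prop}\label{simple}
Every irreducible finite-dimensional $\fu$--module $L$ extends to a
$U$--module, uniquely up to isomorphism.
\end{prop}

\begin{proof}
Let $J$ be the annihilator of $L$. Then $M=\PP/J\PP$ is a $U$--module,
and over $\fu$ it is a non-zero finite sum of copies of $L$. So
$B=\End_\fu(M)^{\on{op}}$ is a matrix algebra $\End W$. By Lemma
\ref{hom}, $B$ is a $\bU$--module algebra. We will make $W$ into a
$\bU$--module in such a way that $B\ot W\to W$ is $\bU$--linear. Then
$M\ot_BW$ is the cokernel of a $U$--linear map
$M\ot\Fr^*(B\ot W)\to M\ot\Fr^*W$, and over $\fu$ it is isomorphic to
$L$.

Since $\La_l$ is free abelian, the grading of $B$ comes from a
$\La_l$--grading of $W$. This defines $K_i$ and $h_i$ on $W$. For
$Z\in\{E_i,F_i\}$ the map $b\mapsto K_i^{-1}(Z\cdot b)$ is a derivation
of $B$, hence an inner one. So there is an operator $Z$ on $W$, of the
required weight, such that
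$$
Z(bw)=(Z\cdot b)w+(K_i\cdot b)Zw\qquad(b\in B,\;w\in W).
$$
Let $\sigma$ be the difference of the two sides of one of the relations
\eqref{r1}, \eqref{r2}. As usual, $\sigma$ is skew-primitive already in
the free algebra: $\Delta(\sigma)=\sigma\ot1+K\ot\sigma$ for a monomial
$K$ in the $K_i$. Since $\sigma$ kills $B$, the operator $K^{-1}\sigma$
on $W$ commutes with $B$, so it is a scalar.

Except for \eqref{r1} with $i=j$, the weight of $\sigma$ is non-zero,
and therefore $\sigma=0$ on $W$. In the remaining case $K=1$, and
$[E_i,F_i]=\ep_i^*(h_i+c_i)$ on $W$ for some $c_i\in\C$. Then
$E_i,\ep_i^*F_i,h_i+c_i$ satisfy the relations of $\mathfrak{sl}_2$, so
$c_i\in\Z$ and $\tr_W(h_i+c_i)=0$. Thus the vector $(l_ic_i)_i$ is
minus the average weight of $W$, and it lies in $\La_l$. Shift the
grading of $W$ by this vector. By Lemma \ref{pres}, $W$ is now a
$\bU$--module.

If $L_1,L_2$ are two extensions, then $\Hom_\fu(L_1,L_2)$ is a
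one-dimensional $\bU$--module. It is trivial by \eqref{r1}, and so
$L_1\simeq L_2$ by \eqref{adj}.
\end{proof}

We call the $U$--modules of Proposition \ref{simple} {\em restricted}.

\section{The decomposition theorem}

\subsection{Modules with finite-dimensional weight spaces}

\begin{thm}\label{decomp}
{\em(a)} Let $M$ be a $U$--module with finite-dimensional weight
spaces. The socle series $0=M^0\subset M^1\subset\cdots$ of $M$ over
$\Uf$ consists of $U$--submodules, its union is $M$, and
$$
M^{n+1}/M^n\simeq\bigoplus_LL\ot\Fr^*N_{n,L},\qquad
N_{n,L}=\Hom_\fu(L,M/M^n),
$$
where $L$ runs over the restricted modules.

{\em(b)} The irreducible $U$--modules with finite-dimensional weight
spaces are exactly the modules $L\ot\Fr^*N$, where $L$ is restricted
and $N$ is an irreducible $\bU$--module with finite-dimensional weight
spaces. The factors $L$ and $N$ are unique up to isomorphism.
\end{thm}

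\begin{proof}
By Proposition \ref{bounded}, $M$ is a union of finite-dimensional
$\Uf$--modules. So its socle series exhausts it. By Proposition
\ref{simple}, the evaluation map
$$
\bigoplus_LL\ot\Fr^*\Hom_\fu(L,M)\to M
$$
is an isomorphism onto the socle of $M$ over $\fu$. By Lemma \ref{hom}
it is $U$--linear. Its image meets every non-zero $\Uf$--submodule, and
is a sum of irreducible $\Uf$--modules $L\ot\C\phi$, where $\phi$ is a
weight vector. Hence the image is $M^1$. Repeating the argument for
$M/M^n$ proves (a).

Every $\fu$--submodule of $L\ot\Fr^*N$ has the form $L\ot N'$ for a
subspace $N'\subset N$. By \eqref{lin}, $\Hom_\fu(L,L\ot\Fr^*N)=N$ as a
$\bU$--module. So $L\ot N'$ is a $U$--submodule exactly when $N'$ is a
$\bU$--submodule, and both $L$ and $N$ are determined by the product.
Since $L$ is finite-dimensional, the product has finite-dimensional
weight spaces if and only if $N$ does. Together with (a), this proves
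(b).
\end{proof}

Over $\Uf$ the module $L\ot\Fr^*N$ has $\dim N$ irreducible summands.
So a finite-dimensional $U$--module is restricted if and only if it is
irreducible over $\Uf$. In the setting of \cite{FM}, these are the
modules $V(\mathbf P)$ with acyclic Drinfeld polynomials. If moreover
$\ep$ has odd order, then $N$ is a weight module over $\g[t,t^{-1}]$,
and the irreducible ones with finite-dimensional weight spaces are
classified in \cite{Lau}.

\subsection{The factorized tensor product}

A module is {\em locally finite} if it is a union of finite-dimensional
submodules. Let $\OO\subset U^*$ be the Hopf algebra of matrix
coefficients of finite-dimensional $U$--modules. Let $\bO\subset\OO$ be
spanned by the matrix coefficients of finite-dimensional Frobenius
pull-backs. For a locally finite $\fa$--module $X$ put
$$
\Ind X=\{\varphi\in X\ot\OO\subset\Hom_\C(U,X)\;:\;
\varphi(ax)=a\varphi(x)\text{ for }a\in\fa,\;x\in U\}.
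$$
This is a locally finite $U$--module under
$(y\varphi)(x)=\varphi(xy)$. The functor $\Ind$ commutes with direct
sums and is right adjoint to restriction, with counit
$\varphi\mapsto\varphi(1)$.

Put $\BB=\Ind\C$. This is a subalgebra of $\OO$, and it acts on
$\Ind X$ from the right by $(\varphi b)(x)=\varphi(x_{(1)})b(x_{(2)})$.
For $\fa=\Uf$ it acts from the left as well. We have
\begin{equation}\label{B}
\BB=\begin{cases}\bO,&\fa=\fu,\\
\{b\in\bO:\;b(k_ix)=b(x)\text{ for all }i,x\},&\fa=\Uf.\end{cases}
\end{equation}
Indeed, let $b\in\BB$ and $M=Ub$. Evaluation at $1$ kills $J_0M$, so
$b$ is a matrix coefficient of the Frobenius pull-back $M/J_0M$. The
rest of \eqref{B} is clear.

An {\em equivariant $\BB$--module} is a locally finite $U$--module
$\MM$ with a right action of $\BB$ for which $\MM\ot\BB\to\MM$ is
$U$--linear. Put $\BB^+=\{b\in\BB:b(1)=0\}$.

\begin{thm}\label{cat}
{\em(a)} The functor $\Ind$ is an equivalence from the category of
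locally finite $\fa$--modules to the category of equivariant
$\BB$--modules. Its inverse is $\MM\mapsto\MM/\MM\BB^+$.
Finite-dimensional $\fa$--modules correspond to equivariant modules
which are finitely generated over $\BB$. The restriction of a locally
finite $U$--module $M$ corresponds to $M\ot\BB$.

{\em(b)} For $\fa=\Uf$, multiplication in $\OO$ gives an isomorphism
$$
\Ind X\ot_\BB\Ind Y\simeq\Ind(X\ot Y).
$$
\end{thm}

\begin{proof}
We first show that $\Ind$ is exact. It is left exact, being a right
adjoint. Let $X\to Y$ be onto, and let $M\subset\Ind Y$ be a
finite-dimensional submodule. The inclusion corresponds to a map
$g:M\to Y$. Choose a finite-dimensional submodule of $X$ which maps
onto $g(M)$, and apply Theorem \ref{lift}(b). The map $M'\to\Ind X$
adjoint to $g'$ lifts $s:M'\to M$. So $M$ lies in the image of
$\Ind X$.

The rest of the argument follows \cite{AG}, \S3. For a locally finite
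$U$--module $M$ there is the tensor identity
\begin{equation}\label{tens}
M\ot\Ind X\simeq\Ind(M\ot X),\qquad
m\ot\varphi\mapsto\big[x\mapsto x_{(1)}m\ot\varphi(x_{(2)})\big].
\end{equation}
Indeed, we may assume that $M$ is finite-dimensional, and then both
sides represent the functor $M'\mapsto\Hom_\fa(M^*\ot M',X)$. In
particular, $\Ind M\simeq M\ot\BB$.

Put $\Psi(\MM)=\MM/\MM\BB^+$. This is an $\fa$--module, because $\fa$
preserves $\BB^+$ and $\Delta(\fa)\subset U\ot\fa$. A $U$--linear map
$\MM\to\Ind X$ is $\BB$--linear if and only if the adjoint map
$g:\MM\to X$ satisfies $g(mb)=g(m)b(1)$. Hence $\Psi$ is left adjoint
to $\Ind$. By \eqref{tens}, the unit of this adjunction is bijective on
the objects $M\ot\BB$, and the counit is bijective on restrictions of
$U$--modules.

Every $\MM$ is a quotient of $\MM\ot\BB$. By Theorem \ref{lift}(a),
every locally finite $\fa$--module is a quotient of a locally finite
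$U$--module. So all objects on both sides have presentations by objects
of these two kinds. Both functors are right exact, and therefore the
unit and the counit are always bijective.

If $X$ is finite-dimensional, then $\Ind X$ is a quotient of $M\ot\BB$
with $M$ finite-dimensional. If $\MM$ is finitely generated, then
$\Psi(\MM)$ is finite-dimensional. This proves (a).

Both sides in (b) are right exact in $X$. When $X$ is the restriction
of a $U$--module, the map in (b) is \eqref{tens}. So it is an
isomorphism for all $X$.
\end{proof}

Under this equivalence for $\fa=\Uf$, the object $\Fr^*N\ot\BB$
corresponds to a sum of $\dim N$ one-dimensional modules. The class of
such a module is set equal to $1$ in \cite{FM}. Hence $\ot_\BB$ induces
on Grothendieck groups the factorized tensor product of \cite{FM}.

The isomorphism $\Rep U\simeq\Rep\Uf\ot\Rep\bU$ now extends from
characters to all matrix coefficients. Let $\fu^\circ$ be the space of
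matrix coefficients of finite-dimensional $\fu$--modules.

\begin{cor}
The algebra $\OO$ is a free right $\bO$--module, and restriction of
functions gives $\OO/\OO\bO{}^+\simeq\fu^\circ$. Thus
$\OO\simeq\fu^\circ\ot\bO$ as an $\bO$--module.
\end{cor}

\begin{proof}
Take $\fa=\fu$. Since
$\Hom_\fu(M,\fu^\circ)=M^*=\Hom_U(M,\OO)$, we have
$\Ind\fu^\circ=\OO$, and the counit is restriction of functions. The
socle series of $\fu^\circ$ gives an exhaustive filtration of $\OO$.
Its quotients are sums of the free modules $\Ind L=L\ot\bO$.
\end{proof}

\begin{remark}
Suppose that $\G$ is untwisted and $\ep$ has odd order prime to
$r^\vee$. Then $\BB=\bO$ is the algebra of functions on the
pro-algebraic group $\prod_{a\in\C^\times}G(\C[[t-a]])$, where $G$ is
the simply connected group of $\g$. In Theorem \ref{cat} this
non-reductive group takes the place of the dual group in \cite{AG}.
\end{remark}

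One can also pass in the opposite direction. By Lemmas \ref{hom} and
\ref{gen}, $A=\End_\fu(\PP)^{\on{op}}$ is a $\bU$--module algebra which
is Morita equivalent to $\fu$.

\begin{prop}\label{morita}
The functor $\Phi=\Hom_\fu(\PP,-)$ is an equivalence from the category
of $U$--modules to the category of $\bU$--modules $Y$ with a
$\bU$--linear action $A\ot Y\to Y$. It identifies the
finite-dimensional objects on the two sides, and
$\Phi(M\ot\Fr^*N)=\Phi(M)\ot N$.
\end{prop}

\begin{proof}
For such a $Y$, the space $\PP\ot_AY$ is the cokernel of a $U$--linear
map $\PP\ot\Fr^*(A\ot Y)\to\PP\ot\Fr^*Y$, so it is a $U$--module. The
maps $\PP\ot_A\Phi(M)\to M$ and $Y\to\Phi(\PP\ot_AY)$ are bijective by
Morita theory and equivariant by Lemma \ref{hom}. A Morita equivalence
preserves finite-dimensionality. The last assertion is \eqref{lin}.
\end{proof}

\subsection{Extensions and injective hulls}

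The locally finite modules over $U$, $\bU$ or $\fu$ are the comodules
over a coalgebra, so these categories have enough injectives. We take
$\Ext$ groups and injective hulls $I_U$, $I_{\bU}$, $I_\fu$ in these
categories. For finite-dimensional modules the $\Ext$ groups agree with
the Yoneda groups of the finite-dimensional categories.

\begin{thm}\label{ext}
Let $L,L'$ be restricted modules and $N,N'$ finite-dimensional
$\bU$--modules. Put $M=L\ot\Fr^*N$ and $M'=L'\ot\Fr^*N'$.

{\em(a)} The spaces $\Ext^q_\fu(L,L')$ are locally finite
$\bU$--modules, and there is a spectral sequence
$$
E_2^{p,q}=\Ext^p_{\bU}\big(N,\Ext^q_\fu(L,L')\ot N'\big)
\;\Longrightarrow\;\Ext^{p+q}_U(M,M').
$$

{\em(b)} All differentials which end in the row $q=0$ vanish. In
particular, if $L=L'$, then $\Ext^p_{\bU}(N,N')$ embeds into
$\Ext^p_U(M,M')$ for all $p$. For all $L,L'$,
$$
\Ext^1_U(M,M')\simeq\Ext^1_{\bU}(N,N')^{\oplus\delta_{L,L'}}\oplus
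\Hom_{\bU}\big(N,\Ext^1_\fu(L,L')\ot N'\big).
$$

{\em(c)} If $N$ is irreducible, then the socle of $I_U(M)$ over $\fu$
is the $U$--module $L\ot\Fr^*I_{\bU}(N)$, and
$I_U(M)\simeq I_\fu(L)\ot I_{\bU}(N)$ as a $\fu$--module. Here $\fu$
acts on the first factor.
\end{thm}

\begin{proof}
An injective locally finite $U$--module $I$ remains injective over
$\fu$. It suffices to test this on an inclusion $X\subset Y$ of
finite-dimensional $\fu$--modules. A map $X\to I$ lands in a
finite-dimensional $U$--submodule $M_1$. By the $\rho$--dual of Theorem
\ref{lift}(b), it extends to a map $Y\to M_2$ for some
finite-dimensional $U$--module $M_2\supset M_1$. The inclusion of $M_1$
into $I$ extends to $M_2$, and this gives the required map $Y\to I$.

(a) By \eqref{adj}, the functor $\Hom_\fu(L,-)$ from locally finite
$U$--modules to locally finite $\bU$--modules has the exact left
adjoint $L\ot\Fr^*(-)$. So it preserves injectives. By the previous
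paragraph its derived functors are $\Ext^q_\fu(L,-)$. The exact functor
$-\ot\Fr^*N'$ also preserves injectives, so \eqref{lin} gives
$\Ext^q_\fu(L,M')=\Ext^q_\fu(L,L')\ot N'$. Now take the Grothendieck
spectral sequence of the composition \eqref{adj}.

(b) If $L\not\simeq L'$, the row $q=0$ is zero. Let $L=L'$. We must
show that the edge map, which is induced by $L\ot\Fr^*(-)$, is
injective. Follow it by the exact functor $\Phi$, forgetting the action
of $A$, and put $W=\Phi(L)$. We obtain the map
$$
\Ext^p_{\bU}(N,N')\to\Ext^p_{\bU}(W\ot N,W\ot N')
=\Ext^p_{\bU}(N,\End W\ot N')
$$
induced by the unit $\C\to\End W$. An element $Z\in\{E_i,F_i\}$ acts on
$\End W$ by $\phi\mapsto(Z\phi-\phi Z)K_i^{-1}$. As $Z$ commutes with
$K_i$, the trace $\End W\to\C$ is $\bU$--linear. Since $W\neq0$, the
unit splits, and our map is injective. The formula for $\Ext^1$ follows
from the five-term exact sequence.

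(c) Let $I=I_U(M)$. The $\bU$--module $\Hom_\fu(L',I)$ is injective. By
\eqref{adj} and Theorem \ref{decomp}(b), its socle is $N$ if
$L'\simeq L$, and is zero otherwise. So the socle of $I$ over $\fu$ is
$L\ot\Fr^*I_{\bU}(N)$. Being injective over $\fu$, the module $I$ is
the injective hull of this socle.
\end{proof}

\subsection{The case $\G=\su$ and an open question}\label{limits}

Three examples for $\G=\su$ show the limits of the above results. We
use the notation of \cite{FM} for Drinfeld generators and highest
weight modules.

First, the filtration in Theorem \ref{decomp}(a) need not split. Pull
back the Weyl module of highest weight $l$ under the evaluation map
$x_0^\pm\mapsto x_1^\mp$. The result is a non-split extension of a
two-dimensional Frobenius pull-back $\Fr^*N$ by a restricted module $L$
of dimension $l-1$. By Theorem \ref{ext}(b), $\Ext^1_\fu(\C,L)$
contains $N$. So the action of $\bU$ on the $\Ext$ groups of $\fu$ is
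not trivial.

Second, the condition on weight spaces cannot be dropped. Take an
irreducible highest weight module such that the eigenvalue of
$\Phi_1^+(u)$ on the highest vector $v$ is not a rational function. The
vectors $x^-_{1,r}v\in\Uf v$ then span an infinite-dimensional space,
whereas $L\ot\Fr^*N$ is locally finite over $\Uf$ for restricted $L$.

Third, some restriction on $l$ is necessary. Let $l=2$, so that
\eqref{cond} fails. Then $(x_i^\pm)^2=0$, and each $k_i$ anticommutes
with each $x_j^\pm$. It follows that the two elements
$x_0^\pm x_1^\pm+x_1^\pm x_0^\pm$ are central in $\Uf$. Over the
algebra which they generate, $\Uf$ is spanned by $4^3$ elements. So its
irreducible finite-dimensional modules have dimension at most $8$. On
the other hand, if $P$ is acyclic of degree $n$, then
$P(u\ep^{-1})/P(u\ep)$ has $n$ poles counted with multiplicity, and the
vectors $x^-_{1,r}v$ span a subspace of dimension $n$ in $V(P)$. So
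$V(P)$ is reducible over $\Uf$ for large $n$. In this case the Drinfeld
generators generate an algebra larger than $\Uf$. It is the only case
admitted in Theorem 5.4 of \cite{FM} which \eqref{cond} excludes. We do
not treat the other small orders, at which $\Uf$ also degenerates
\cite{Le}.

Finally, the isomorphism $I_U(M)\simeq I_\fu(L)\ot I_{\bU}(N)$ is
proved here only over $\fu$. To obtain it over $U$, one would have to
extend $I_\fu(L)$ to a $U$--module. For quantum groups of finite type
such extensions exist \cite{APW}, and for algebraic groups this is the
problem raised by Humphreys and Verma \cite{HV}. Lemma \ref{gen}
extends a projective generator, but not the projective covers or
injective hulls of individual modules. We do not know whether
$I_\fu(L)$ always extends.

\end{document}
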